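\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Cht}{C_{\mathrm{ht}}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title{The Height of Greedy Decision Trees on Random Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic height of the decision tree grown by the greedy information-gain algorithm on $n$ points with random binary labels. The features are independent and continuous. Their number is at most polynomial in $n$ and exceeds every power of $\log n$. After division by $(\log n)^2$, the height converges in probability to
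\[
\Cht=\min_{\theta>1}\frac{\theta}{2\{\psi(\theta)+\gamma\}}\approx0.976,
\]
and the average depth converges to $3/\pi^2$. These are the constants of Aldous's critical beta-splitting tree, although the algorithm reuses its data at every node and its subtrees are dependent. In contrast, for biased labels the Gini criterion gives a depth that is at least a power of the number of features.
\end{abstract}

\maketitle

\section{Introduction}

In the critical beta-splitting tree of Aldous~\cite{Aldous}, a set of $m$ leaves splits into parts of sizes $k$ and $m-k$ with probability proportional to $1/(k(m-k))$, and the two parts evolve independently. With $n$ leaves, a typical leaf has depth asymptotic to $\frac3{\pi^2}(\log n)^2$ \cite{AP}. Ma~\cite{Ma} recently proved that the height is asymptotic to $\Cht(\log n)^2$, where
\begin{equation}\label{eq:constants}
\Cht=\frac1{2v_*},\qquad v_*=\max_{\theta>1}\frac{\kappa(\theta)}\theta,\qquad \kappa(\theta)=\psi(\theta)+\gamma .
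\end{equation}
As usual, $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$. We show that both constants govern a tree in which neither this splitting rule nor independence is built in: the classification tree of the standard greedy algorithm \cite{BFOS,Quinlan}.

Fix $p\in(0,1)$. Each point $i\in[n]$ has a label $Y_i\sim\mathrm{Bernoulli}(p)$ and features $X_{i1},\dots,X_{id}$ with continuous laws, all independent. Only ranks matter, so we take the features uniform on $(0,1)$. For $A\subset[n]$, let $p_A$ be the frequency of the label $1$ in $A$, and set
\[
\Ent(A)=-|A|\{p_A\log p_A+(1-p_A)\log(1-p_A)\}.
\]
The \emph{gain} of splitting $A$ into $B$ and $A\setminus B$ is $\Ent(A)-\Ent(B)-\Ent(A\setminus B)$.

The root is $[n]$. A node whose labels all agree is \emph{pure} and becomes a leaf. Any other node $A$ is offered an independent uniform set of $M$ features. Its left child is the set $B=\{i\in A:X_{ij}\le x\}$ of largest gain, over all offered $j$ and all $x$, and its right child is $A\setminus B$. Ties go to the smallest $j$ and then to the smallest $B$. The choice $M=d$ is CART with the entropy criterion, and $M<d$ is the feature sampling used in random forests~\cite{RF}. We assume that
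\begin{equation}\label{eq:assumption}
M\le d,\qquad \frac{\log M}{\log\log n}\to\infty,\qquad \log d=O(\log n).
\end{equation}
For example, one may take $d=\lceil n^a\rceil$ for any $a>0$, with $M=d$ or $M=\lceil\sqrt d\rceil$. Let $L_n(r)$ be the depth of the leaf containing $r$, and let $L_n^*=\max_rL_n(r)$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:assumption}, for every $p\in(0,1)$,
\[
\frac{L_n^*}{(\log n)^2}\xrightarrow[n\to\infty]{\P}\Cht
\qquad\text{and}\qquad
\frac1n\sum_{r=1}^n\Bigl|\frac{L_n(r)}{(\log n)^2}-\frac3{\pi^2}\Bigr|\xrightarrow[n\to\infty]{\P}0 .
\]
\end{theorem}

The limits do not depend on $p$, $d$ or $M$. Median splits fit the same data with depth $\lceil\log_2n\rceil$, so greedy splitting costs a factor of order $\log n$. The sum $\sum_rL_n(r)$ is the total size of the nodes scanned in training. It is asymptotic to $\frac3{\pi^2}n(\log n)^2$, whereas average-case analyses that postulate uniform split sizes give order $n\log n$; see \cite[Chapter~5]{Louppe}. We also obtain the depths at which the tree memorizes noise.

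\begin{corollary}\label{cor:fit}
Cut the tree at depth $\lfloor c(\log n)^2\rfloor$ and predict by majority vote in each terminal node. The training error converges in probability to $\min(p,1-p)$ if $c<3/\pi^2$, and to $0$ if $c>3/\pi^2$. The probability that it equals $0$ tends to $0$ if $c<\Cht$, and to $1$ if $c>\Cht$.
\end{corollary}

The choice of criterion matters. The Gini criterion replaces $\Ent(A)$ by $|A|p_A(1-p_A)$.

\begin{theorem}\label{thm:gini}
Assume \eqref{eq:assumption} with $M=d$, and let $p\ne1/2$. There is $\varepsilon>0$ such that, with probability tending to one, all but $o(n)$ points have depth at least $d^{\varepsilon}$ in the tree grown with the Gini criterion.
\end{theorem}

\subsection{Related works}

Greedy trees tend to split noise near the edge of a node. This \emph{end-cut preference} was proved for a single split by Breiman, Friedman, Olshen and Stone~\cite[Theorem~11.1]{BFOS}; see also Ishwaran~\cite{Ishwaran}. For least-squares splits with one feature, Cattaneo, Klusowski and Tian~\cite[Theorem~4.1]{CKT} showed that the root split index lies in $[n^a,n^b]$ with asymptotic probability at least $(b-a)/e$. They conjectured that its logarithm is asymptotically uniform. Xu, Cai and Tan~\cite{XCT} treat end cuts under a weak signal. The link between maximally selected two-sample statistics and the standardized Brownian bridge goes back at least to Miller and Siegmund~\cite{MS}. Samorodnitsky and Shen~\cite{SS} study when the maximum of a stationary process has an asymptotically uniform location. We are not aware of an earlier determination of the depth of the fully grown tree, or of its connection with beta-splitting.

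For critical beta-splitting itself, Aldous and Janson~\cite{AJ} constructed a fragmentation representation, on which Ma's proof rests. No such representation is available here, but Section~\ref{sec:main} follows Ma's strategy. Depth is written as an integrated splitting rate, and the lower bound selects a lineage by bounded lookahead, an idea of McDiarmid~\cite{McDiarmid}. Lemma~\ref{lem:max} rests on a maximal inequality of D\"umbgen and Wellner~\cite{DW}, and the first step of Lemma~\ref{lem:tiny} adapts the peeling argument of Garivier and Capp\'e~\cite{GC}.

\subsection{Roadmap of the proof}

\paragraph{\textbf{Why the critical rule appears.}}
Put $s(x)=\log(x/(1-x))$. Since $\mathrm ds=\mathrm dx/(x(1-x))$, critical beta-splitting means that the split is uniform on the scale $s$. On the same scale, the gain of one feature is close to half the square of a stationary Gaussian process.

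\smallskip
\paragraph{\textbf{Reusing the data.}}
Below the root, a feature is conditioned on having lost at every earlier node where it was offered. This changes the upper tail of its gain, which is the part that decides the winner. However, the gain processes of nested nodes are \emph{jointly} stationary in the Gaussian approximation. The conditioning therefore does not favour any position (Proposition~\ref{prop:rule}).

\smallskip
\paragraph{\textbf{Exceptional splits.}}
This argument misses splits that remove very few points and splits by a feature that has already won. Both must be controlled on all paths at once. We compare the first kind with well-balanced splits, of which any path has only $O(\log n)$. For the second kind, a union bound over thresholds loses a power of $n$ for each split. We recover this loss from ballot estimates, because an optimal threshold forces a random walk to stay on one side of a line.

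\subsection{Further Questions}

Our proof needs features to be reused rarely. When $d$ is fixed, almost every split reuses a feature, and the method gives no information. The Gini tree with $p=1/2$ is also not covered; we expect the conclusion of Theorem~\ref{thm:main} to hold for it.

\begin{openproblem}
Let $M=d$. Does Theorem~\ref{thm:main} hold as soon as $d/\log n\to\infty$? What is the height when $d/\log n$ has a finite positive limit?
\end{openproblem}

\section{Estimates for a single feature}

From now on we condition on the labels and use only that $p_{[n]}\to p$. Set
\begin{gather*}
\ell=\log n,\qquad g=\log M,\qquad g_-=g-10\log\ell,\\
D=\lceil2\ell^2\rceil,\qquad K=e^{(\log\ell)^2},\qquad n_0=\ell^2g/\log\ell .
\end{gather*}
The positive constants $c,C$ may change from line to line. By \eqref{eq:assumption}, $g\le C\ell$ and $\ell^C=e^{o(g)}$. All estimates are for large $n$ and are uniform in the sets and levels involved. We write \emph{whp} for ``with probability tending to one''.

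A set $A$ is \emph{balanced} if both labels have frequency at least $\frac12\min(p,1-p)$ in it. It is \emph{admissible} if it is balanced and $|A|\ge n_0$. It is \emph{large} if $|A|\ge\ell K$.

A split of $A$ with left child of size $k$ has \emph{position} $\sigma=s(k/|A|)$. It is \emph{central} if $|\sigma|\le4$. It is \emph{tiny} if its smaller child has at most $k_A=\min(K,|A|/\ell)$ points. Thus a split of a large set is not tiny exactly when
\[
|\sigma|<R_A:=\log(|A|/K-1).
\]
Note that $\log(\ell-1)\le R_A\le\ell$.

\subsection{The gain as a function of the threshold}

Let $\mu$ be the law of one feature, that is, of a uniform column $\xi\in(0,1)^n$. Fix an impure set $A$ with $m$ points, of which $m_y$ have label $y$. Let $B=\{i\in A:\xi_i\le x\}$ and $k=|B|$. Let $f_y=f_y(x)$ be the fraction of the label-$y$ points of $A$ that lie in $B$. Write $\kl$ for the relative entropy between Bernoulli laws. The gain of $B$ is
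\begin{equation}\label{eq:G}
G(A,x)=\min_q\sum_ym_y\kl(f_y,q)=k\kl(p_B,p_A)+(m-k)\kl(p_{A\setminus B},p_A),
\end{equation}
and the minimum is attained at $q=k/m$. Set $G^*(A)=\max_xG(A,x)$ and
\begin{equation}\label{eq:I}
I(A,x):=\sum_ym_y\kl(f_y,x)=G(A,x)+m\kl(k/m,x).
\end{equation}
We shall often use that, for some $t$ between $f$ and $x$,
\begin{equation}\label{eq:kl}
\frac{(f-x)^2}{2\max(f,x)}\le\kl(f,x)=\frac{(f-x)^2}{2t(1-t)}\le\frac{(f-x)^2}{x(1-x)} .
\end{equation}

\begin{lemma}\label{lem:max}
For every impure $A$ and $z\ge1$, $\mu(\sup_xI(A,x)\ge z)\le C(\ell+z)^3e^{-z}$.
\end{lemma}

\begin{proof}
Take a cell $[x_0,x_1]$ with $s(x_1)-s(x_0)\le1/z$. For $x$ in the cell and $f\le x$, the formula $\kl(f,x)=\int_f^x\frac{t-f}{t(1-t)}\dif t$ gives $\kl(fx_0/x,x_0)\ge e^{-1/z}\kl(f,x)$. The process $f_y(x)x_0/x$ is a reverse martingale in $x$. By Doob's inequality and the Chernoff bound, a downward deviation with $m_y\kl(f_y,x)\ge t$ occurs in the cell with probability at most $\exp(-te^{-1/z})$. The symmetry $x\mapsto1-x$ gives the same bound for upward deviations. The two labels contribute independently, so $I$ reaches $z$ in the cell with probability at most $Cze^{-z}$.

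The range $\min(x,1-x)\ge e^{-z}/n$ is covered by $Cz(\ell+z)$ cells. With probability at least $1-2e^{-z}$ no $\xi_i$ lies outside this range, and then $I<1$ outside it.
\end{proof}

Call $\xi$ \emph{typical} for $A$ if $\sup_xI(A,x)\le3g$. This fails with probability at most $\ell^Ce^{-3g}$. Put $V(A)=m_0m_1/m$, $w=V(A)x(1-x)$ and
\[
Z(A,x)=\frac1{\sqrt w}\sum_{i\in A}(Y_i-p_A)(\mathbf 1_{\{\xi_i\le x\}}-x)=\frac{V(A)(f_1-f_0)}{\sqrt w}.
\]
For $A'\subset A$, a direct computation gives
\begin{equation}\label{eq:cov}
\operatorname{Cov}(Z(A,x),Z(A',x'))=\sqrt{V(A')/V(A)}\;e^{-|s(x)-s(x')|/2}.
\end{equation}
Suppose that $w\ge g\log\ell$ and $\xi$ is typical. Then $|f_y-x|\le Cx(1-x)\sqrt{g/w}$ by \eqref{eq:kl}. Since $\sum_ym_y(f_y-k/m)^2=V(A)(f_1-f_0)^2$, it follows that
\begin{equation}\label{eq:GZ}
G(A,x)=\tfrac12Z(A,x)^2\bigl(1+O(\sqrt{g/w})\bigr),\qquad s(k/m)=s(x)+o(1).
\end{equation}

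We use Feller's form of Cram\'er's theorem~\cite{Feller}. If $S$ has variance one and is a sum of independent centered variables bounded by $\lambda$, then
\begin{equation}\label{eq:feller}
\P(S\ge u)=u^{-1}\exp\{-u^2/2+O(1+\lambda u^3)\},\qquad1\le u\le c/\lambda .
\end{equation}
This applies to $\pm Z(A,x)$ with $\lambda=w^{-1/2}$. Say that $A$ has a \emph{peak} at $x$ if $G(A,x)\ge g_-$.

\begin{lemma}\label{lem:two}
For every $\eta>0$ there is $c_\eta>0$ with the following property. Let $A,A'$ be impure and $w\ge g\log\ell$. With $\mu$-probability at least $1-e^{-(1+c_\eta)g}$, either $|Z(A,x)|<\sqrt{2g_-}-2$, or every peak $x'$ of $A'$ satisfies $|s(x')-s(x)|<\eta$.
\end{lemma}

\begin{proof}
Put $u=\sqrt{2g_-}-2$ and $Z=\pm Z(A,x)$, and define $x_0$ by $s(x_0)=s(x)-\eta$. By symmetry it suffices to consider the event $E$ that $A'$ has a peak in $(0,x_0]$. It is measurable with respect to $(\xi_i\wedge x_0)_i$, and $\mu(E)\le e^{-g+o(g)}$ by Lemma~\ref{lem:max}. Let $\widetilde Z$ be a conditionally independent copy of $Z$ given these variables. The conditional mean of $Z$ is $\pm e^{-\eta/2}Z(A,x_0)$. So $Z+\widetilde Z$ has variance $2+2e^{-\eta}$, and it is a sum of independent centered terms bounded by $2/\sqrt w$. By Cauchy--Schwarz and \eqref{eq:feller},
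\[
\mu(E,\,Z\ge u)^2\le\mu(E)\,\P(Z+\widetilde Z\ge2u)\le\exp\Bigl\{-g\Bigl(1+\frac2{1+e^{-\eta}}-o(1)\Bigr)\Bigr\}.\qedhere
\]
\end{proof}

\subsection{Tiny splits versus central splits}

Let $A_1\supset\dots\supset A_N$ be admissible sets with $N\le D$, and let $z_1,\dots,z_N\ge g_-$. Let $W$ be the set of columns with $G^*(A_i)\ge z_i$ for some $i$. Let $W^{\rm tiny}$ and $W^{\rm cen}$ consist of those whose best split, at the first such $i$, is tiny or central respectively.

\begin{lemma}\label{lem:tiny}
We have $\mu(W^{\rm tiny})\le\ell^{0.55}\mu(W^{\rm cen})+e^{-(1+c)g}$.
\end{lemma}

\begin{proof}
\step1 Let $A$ be admissible, $x_A=3k_A/|A|$ and $z\le2g$. We claim that
\begin{equation}\label{eq:one}
\mu\Bigl(\sup_{x\le x_A}G(A,x)\ge z\Bigr)\le Cg(\log K)e^{-z}.
\end{equation}
For a typical column and $x\le x_A\le3/\ell$, \eqref{eq:kl} gives $f_y\le2x+Cg/m_y\le C/\ell$. Hence $k\le7K$ and $m_y(f_y-x)^2\le C$. The last term of \eqref{eq:G} is then at most $\frac m{m-k}V(A)(f_1-f_0)^2\le C$. So the event in \eqref{eq:one} forces $k\kl(p_B,p_A)\ge z-C$ for some $k\le7K$.

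As a function of $k$, $p_B$ is the running mean of a sample drawn without replacement. It is a reverse martingale, and its exponential moments are at most those for sampling with replacement~\cite[Theorem~4]{Hoeffding}. By Doob's inequality, each range $k_0\le k\le(1+1/g)k_0$ contributes probability at most $2e^{-(z-C)/(1+1/g)}\le Ce^{-z}$. There are $O(g\log K)$ ranges, which proves \eqref{eq:one}.

\step2 Put $\delta=1/(g\log g)$ and group the $A_i$ into blocks according to $\lfloor\delta^{-1}\log|A_i|\rfloor$. Let $z_{\mathcal B}$ be the smallest level in the block $\mathcal B$. Let $\Sigma$ be the sum of $e^{-z_{\mathcal B}}$ over the blocks with $z_{\mathcal B}\le2g$. We claim that
\begin{equation}\label{eq:tinyup}
\mu(W^{\rm tiny})\le Cg(\log K)\Sigma+\ell^Ce^{-2g}.
\end{equation}
The last term accounts for the other blocks and for atypical columns. Take a block with $z_{\mathcal B}\le2g$ and largest set $A$. By \eqref{eq:I} and \eqref{eq:kl}, for a typical column, a tiny split of any set in this block has its threshold within $x_A$ of $0$ or $1$. By symmetry we treat the first case.

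Reveal $\xi$ on the sets of the block, from the smallest upwards. Stop at the first $A'$ for which $\xi$ is typical and $G(A',x)\ge z_{\mathcal B}$ for some $x\le x_A$, and fix such an $x$. For a label $y$, let $m',f'$ and $m'',f''$ be the analogues of $m_y,f_y$ for $A'$ and $A\setminus A'$. Then $m''\le C\delta m'$. The quantity
\[
J_y=m'\kl(f',q)+m''\kl(f'',q)-m_y\kl(f_y,q)
\]
is nonnegative and does not depend on $q$. By \eqref{eq:G}, $G(A,x)\ge G(A',x)-J_0-J_1$.

Choose $q=(1-\delta)f'+\delta x$. Convexity gives $\kl(f',q)\le\delta\kl(f',x)$ and $\kl(q,x)\le\kl(f',x)$. The ratios $x/q$ and $(1-x)/(1-q)$ are at most $1/\delta$, and
\[
t\log t-t+1\le C\log(1/\delta)\,(t-1-\log t),\qquad0<t\le1/\delta .
\]
Hence $\kl(x,q)\le C\log(1/\delta)\kl(q,x)$. Given the revealed values, the mean of $m''\kl(f'',q)$ is $m''\kl(x,q)+\E[m''\kl(f'',x)]\le m''\kl(x,q)+1$. So $J_y$ has conditional mean at most $1+Cg\delta\log(1/\delta)\le C$. Therefore $G(A,x)\ge z_{\mathcal B}-C$ with conditional probability at least $1/2$, and \eqref{eq:one} gives \eqref{eq:tinyup}.

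\step3 Put $\eta=C_1(\log\ell)/g=o(1)$, with $C_1$ a large constant. Classify the blocks in $\Sigma$ by their index modulo $\lceil\eta/\delta\rceil+1=O((\log\ell)^2)$, and keep the class with the largest contribution. In each kept block choose a set $A_{\mathcal B}$ with level $z_{\mathcal B}$. If $A'\subset A$ are two chosen sets, then $|A'|\le e^{-\eta}|A|$. Since $1/V=1/m_0+1/m_1$ and the sets are balanced, $V(A')\le(1-c\eta)V(A)$. Consider the at most $\ell^4$ events
\[
E_{\mathcal B,x}=\bigl\{Z(A_{\mathcal B},x)\ge(2z_{\mathcal B}+C_2\sqrt{\log\ell})^{1/2}\bigr\},\qquad s(x)\in\eta\mathbb Z\cap[-1,1].
\]
Here $w\ge cn_0$, so $g^{3/2}/\sqrt w=O(\sqrt{\log\ell})$. If $C_2$ is large, \eqref{eq:GZ} shows that a typical column in $E_{\mathcal B,x}$ belongs to $W$. By \eqref{eq:feller}, $\mu(E_{\mathcal B,x})\ge\ell^{-o(1)}g^{-1/2}e^{-z_{\mathcal B}}$.

By \eqref{eq:cov}, the variables $Z$ in two different events have correlation in $[0,1-c\eta]$. Apply \eqref{eq:feller} to their sum. If $z_{\mathcal B}$ is the smaller of the two levels and $C_1$ is large, the intersection has probability at most $\ell^{o(1)}e^{-z_{\mathcal B}-c\eta g}\le\ell^{-10}e^{-z_{\mathcal B}}$. Each block has at least $1/\eta$ events, so Bonferroni's inequality gives
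\[
\mu\Bigl(\bigcup E_{\mathcal B,x}\Bigr)\ge\ell^{-o(1)}g^{1/2}\Sigma .
\]
Apply Lemma~\ref{lem:two} with separation $2$. Outside a set of measure $e^{-(1+c)g}$, a column in this union is typical for all $A_i$, and all their peaks have $|s|<3$. Such a column lies in $W^{\rm cen}$. Comparing with \eqref{eq:tinyup} and using $g\le C\ell$ proves the lemma.
\end{proof}

\subsection{Translation invariance}

\begin{lemma}\label{lem:shift}
Fix $\eta\in(0,1)$. Let $A$ be large and balanced. Let $A_1,\dots,A_N$, $N\le\ell^4$, be balanced sets, each disjoint from $A$ or containing $A$, and suppose that those containing $A$ are nested. For levels $z,z_i\ge g_-$ put
\[
Q=\{G^*(A)\ge z\ \text{ and }\ G^*(A_i)<z_i\text{ for all }i\}.
\]
Let $\sigma$ be the position of the best split of $A$. If $J,J'\subset(-R_A,R_A)$ are intervals with $|J'|=|J|+6\eta$, then
\[
\mu(Q,\sigma\in J)\le\mu(Q,\sigma\in J')+\ell^{-20}/M .
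\]
\end{lemma}

\begin{proof}
In this proof thresholds are indexed by $s=s(x)$. Call $A$ and the $A_i$ containing it the \emph{chain}. Its layers, divided by label, form at most $\ell^C$ disjoint groups. For a group of size $m$, the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT} gives a Brownian bridge $\beta$ such that
\[
\sup_x\bigl|\#\{i\text{ in the group}:\xi_i\le x\}-mx-\sqrt m\,\beta(x)\bigr|\le C\log m+t
\]
with probability at least $1-Ce^{-ct}$. Take $t=C\ell$ and independent bridges for different groups. Substituting them in the definition of $Z$ gives a Gaussian process $\mathcal Z_{A'}(s)$ for each $A'$ in the chain. These processes are jointly stationary, because $\beta(x)/\sqrt{x(1-x)}$ is a stationary Ornstein--Uhlenbeck process in $s$. For $|s|\le R_A+2$ we have $w\ge cK$. By \eqref{eq:GZ}, outside an event of probability $\ell^Ce^{-3g}$, the column is typical for the chain and, for all these $s$,
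\begin{equation}\label{eq:coupling}
|Z(A',s)-\mathcal Z_{A'}(s)|+\bigl|\sqrt{2G(A',s)}-|\mathcal Z_{A'}(s)|\bigr|\le\epsilon:=K^{-1/3}.
\end{equation}

For a closed interval $H\subset[-R_A-1,R_A+1]$, let $H^+$ be its closed $1$-neighbourhood and
\[
Q_H=\Bigl\{\max_HG(A,\cdot)\ge z\ \text{ and }\ \max_{H^+}G(A_i,\cdot)<z_i\text{ for all }A_i\supset A\Bigr\}.
\]
The Gaussian version of $Q_H$ has a probability that depends on $H$ only through $|H|$. Under \eqref{eq:coupling}, the two versions differ only if one of the Gaussian maxima is within $\epsilon$ of its level $u\ge\sqrt{2g_-}$. The distribution function $F$ of such a maximum of $|\mathcal Z_{A'}|$ is log-concave~\cite{Prekopa}. At $u_0=\sqrt{2g_-}-1/\ell$ we have $1-F(u_0)\le\ell^C/M$, by Lemma~\ref{lem:max} and \eqref{eq:coupling}. By concavity of $\log F$,
\[
F(u+\epsilon)-F(u-\epsilon)\le\log\frac{F(u+\epsilon)}{F(u-\epsilon)}\le C\epsilon\ell\,|\log F(u_0)|\le\epsilon\ell^C/M .
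\]
Thus $\mu(Q_H)$ changes by at most $\ell^{-21}/M$ when $H$ is translated.

Now apply Lemma~\ref{lem:two}, with separation $\eta/2$, at the points of a grid of mesh $\ell^{-2}$. The oscillation of $\mathcal Z_A$ exceeds $1$ in some grid cell with probability at most $\ell^Ce^{-c\ell^2}$. Also, by independence, $A$ and a given disjoint set both have a peak with probability at most $\ell^Ce^{-2g}$. So the following holds outside an event of probability $e^{-(1+c)g}$. The column is typical for $A$, and if $A$ has a peak at $s\in[-R_A-1,R_A+1]$, then all peaks of the chain lie within $\eta$ of $s$ and the disjoint $A_i$ have no peak.

Let $H$ be $J$ extended by $\eta$ at both ends, and let $H'$ be $J'$ shortened by $2\eta$ at both ends, so that $|H|=|H'|$. For a typical column, the position of a non-tiny split is within $o(1)$ of its threshold $s$, by \eqref{eq:I}. Together with \eqref{eq:GZ}, this shows that $Q\cap\{\sigma\in J\}\subset Q_H$ and $Q_{H'}\subset Q\cap\{\sigma\in J'\}$ outside the exceptional event. The lemma follows.
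\end{proof}

\section{The splitting rule of the greedy tree}

\subsection{Uniform bounds}

A \emph{box} is a product of intervals in $(0,1)^d$ that restricts at most $D$ coordinates. Every node of depth at most $D$ is the set of points in a box. Let $n_y$ be the number of points with label $y$.

\begin{lemma}\label{lem:uniform}
Whp the following statements hold.

\noindent{\rm(a)} For every box $\mathsf B$ and every label $y$,
\begin{equation}\label{eq:box}
\bigl|\#\{i:X_i\in\mathsf B,\,Y_i=y\}-n_y\operatorname{vol}\mathsf B\bigr|\le\ell^2\sqrt{n\operatorname{vol}\mathsf B}+\ell^4 .
\end{equation}
In particular, large nodes of depth at most $D$ have $p_A=p+o(1)$ and are admissible.

\noindent{\rm(b)} Every impure node $A$ of depth at most $D$ is split with gain at least $g_-$ if it is admissible, at least $g/2$ if $V(A)\ge\ell^{3/2}$, and at least $\log2$ if $|A|\le\ell^4$.
\end{lemma}

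\begin{proof}
There are $e^{O(\ell^3)}$ boxes with endpoints in $n^{-2}\mathbb Z$. By Bernstein's inequality, each violates half the bound \eqref{eq:box} with probability at most $e^{-c\ell^4}$. Any box lies between two such boxes whose volumes differ by at most $2D/n^2$. This proves (a).

In each case of (b), the stated level $z$ satisfies $\mu(G^*(A)\ge z)\ge\ell^4/M$ for a fixed set $A$. In the first two cases this follows from \eqref{eq:GZ} and \eqref{eq:feller} at $x=1/2$. In the third, the lowest point has a minority label with probability at least $\ell^{-4}$, and removing it gains at least $\log2$. A node is specified by its address in the binary tree and by the features and left-child sizes at its ancestors. There are $e^{O(\ell^3)}$ specifications. Each defines a set that depends on at most $D$ columns, and at least $M/2$ other columns are offered at its address. All of them miss the level with probability at most $e^{-\ell^4/2}$.
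\end{proof}

The \emph{main path} of a point $r$ consists of the nodes containing $r$, from the root until just before the first one that is inadmissible or has depth $D$.

\subsection{Repeated features}

We need a ballot estimate of a standard type.

\begin{lemma}\label{lem:ballot}
Let $\lambda,h\ge1$. Consider $N$ numbers taking two values in $[-1,1]$ that differ by $1$. Suppose that each value occurs at least $cN$ times and that the sum is at most $\lambda\sqrt N$ in absolute value. In a uniformly random order, all partial sums are at most $h$ with probability at most $C\lambda h/\sqrt N$.
\end{lemma}

\begin{proof}
Put $m=\lfloor N/(2\lambda^2)\rfloor$. We may assume that $m$ is large and $h\le\sqrt m$. By Stirling's formula, the law of the first $m$ terms has density at most $C$ with respect to sampling with replacement. So we may consider a random walk $S$ with $|\E S_1|\le m^{-1/2}$ and $\E S_1^2\ge c$. Let $\beta=C_0/\sqrt m$. For a large constant $C_0$ we have $\E e^{\beta S_1}\ge1+1/m$. Let $T$ be the minimum of $m$ and the exit time from $(-\sqrt m,h]$. Optional stopping gives
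\[
1+e^{-C_0}\,\E T/m\le\E e^{\beta S_T}\le e^{\beta(h+1)}-(1-e^{-C_0})\P(S_T\le-\sqrt m).
\]
Hence $\P(T=m)+\P(S_T\le-\sqrt m)\le Ch/\sqrt m$, which proves the claim.
\end{proof}

A split is a \emph{repeat} if its feature was used at an ancestor. A feature is \emph{heavy} for $r$ if its splits on the main path of $r$ have total gain at least $1.9g$.

\begin{lemma}\label{lem:heavy}
Whp, on every main path, the splits by heavy features have total gain at most $20\ell$. In particular, every main path has at most $20\ell/g_-=o(\ell)$ repeats.
\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:uniform}(b), since $2g_-\ge1.9g$.

Fix $r$. The sets of features offered at the successive nodes containing $r$ may be taken i.i.d.\ and independent of the data, and we condition on them. A \emph{scheme} lists a nonempty set $T$ of depths below $D$ and, for each $t\in T$, an offered feature $j(t)$ and a side, left or right. For given $|T|$, at most $\ell^{C|T|}M^q$ schemes list $q$ distinct features.

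Fix a scheme. Let $\mathcal A$ be the event that the conclusions of Lemma~\ref{lem:uniform} hold, that the scheme lists exactly the splits by heavy features and the sides containing $r$, and that their total gain exceeds $20\ell$. On $\mathcal A$ this total is at least $\Gamma=\max\{1.9gq,\,g_-|T|,\,20\ell\}$. We shall prove that
\begin{equation}\label{eq:scheme}
\P(\mathcal A)\le\ell^{C|T|}e^{-0.9\Gamma}.
\end{equation}
Since $0.9\Gamma\ge gq+0.15g_-|T|+3\ell$, the sum over all schemes is then at most $n^{-3}$. A union bound over $r$ finishes the proof.

\step1 Define a \emph{forced path} $A_0=[n]\supset A_1\supset\cdots$ as follows. If $t\notin T$, make the best split among the offered features not listed in the scheme, and keep the child containing $r$. If $t\in T$, choose a uniform \emph{pivot} in $A_t$, let $x_t$ be its value for feature $j(t)$, and keep the points strictly on the listed side of $x_t$. The path fails if it loses $r$, or if it has to split a pure node. It ends after the last forced cut.

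For $t\in T$, let $G_t$ be the gain of the forced cut. Let $H_t$ be the interval to which earlier cuts confine feature $j(t)$. Let $\rho_t=|A_t|/|H_t|$, and let $a_t$ be the distance from $x_t$ to the nearer end of $H_t$. Let $\mathcal O$ be the event that the path does not fail, that \eqref{eq:box} holds, and that each forced cut has maximal gain for its feature. On $\mathcal A$, one choice of pivots reproduces the true path. Therefore
\begin{equation}\label{eq:forced}
\P(\mathcal A)\le e^{-0.9\Gamma}\,\E\Bigl[\mathbf 1_{\mathcal O}\prod_{t\in T}|A_t|e^{0.9G_t}\Bigr].
\end{equation}

\step2 Give cut $t$ the window $U_t=[x_t-a_t/4,\,x_t+a_t/4]$. For each listed feature, the centres and endpoints of its windows divide $(0,1)$ into open cells. Assign each cell that lies in a window to the \emph{latest} cut of that feature whose window contains it. At most $3|T|$ cells are assigned in total.

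Let $\mathcal G$ be generated by the unlisted columns, the pivots, the $x_t$, and the cell containing each remaining entry of a listed column. The forced path is $\mathcal G$-measurable. Given $\mathcal G$, the orders of the points in different cells are independent and uniform. We claim that
\begin{equation}\label{eq:optimal}
\P(\mathcal O\mid\mathcal G)\le\prod_{t\in T}\frac{\ell^C}{1+\rho_ta_t}.
\end{equation}

Consider a cell assigned to $t$, whose ends are at distances $b<b'$ from $x_t$. Suppose first that $1+\rho_tb'\ge\ell^{10}(1+\rho_tb)$. Then $\rho_ta_t\ge\ell^{10}$. On $\mathcal O$, the label frequencies $p',p''$ of the two children of $A_t$ are distinct, and by \eqref{eq:box} they lie within $C\ell^2/\sqrt{\rho_ta_t}$ of $p_{[n]}$. Note that $\Ent$ is the minimum of the negative Bernoulli log-likelihood. So moving a set $S$ from the second child to the first increases the gain by at least
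\[
\sum_{i\in S}\Bigl\{Y_i\log\frac{p'}{p''}+(1-Y_i)\log\frac{1-p'}{1-p''}\Bigr\}=\bigl(s(p')-s(p'')\bigr)\sum_{i\in S}(Y_i-\bar p),
\]
where $\bar p$ lies between $p'$ and $p''$. A move in the other direction gives the opposite sign. Read the points of $A_t$ outwards from $x_t$, on the side of the cell. By optimality, all partial sums of $\pm(Y_i-\bar p)$ are at most $1$, for a $\mathcal G$-measurable sign. The $1$ allows for the pivot.

By \eqref{eq:box}, the sum of $Y_i-\bar p$ over the points of $A_t$ in any subinterval of $H_t$ of length $u\le a_t$ is at most $C\ell^4\sqrt{1+\rho_tu}$ in absolute value. Hence the partial sums \emph{within the cell} stay below $C\ell^4\sqrt{1+\rho_tb}$. Also by \eqref{eq:box}, the cell holds $N\asymp\rho_tb'$ points of $A_t$, and these satisfy the hypotheses of Lemma~\ref{lem:ballot} with $\lambda=C\ell^4$. These last conditions are $\mathcal G$-measurable. So $\mathcal O$ restricts the order in the cell to a set of conditional probability at most
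\[
\ell^C\Bigl(\frac{1+\rho_tb}{1+\rho_tb'}\Bigr)^{1/2}=\ell^C\exp\Bigl\{-\frac12\int_{\rm cell}\frac{\mathrm dx}{|x-x_t|+1/\rho_t}\Bigr\}.
\]
For the remaining assigned cells this bound holds trivially.

Multiply over the cells. With the integral taken over all of $U_t$, the exponential equals $(1+\rho_ta_t/4)^{-1}$. It remains to bound the integrals over the parts of windows that are covered by later windows. Let $t<t'$ be cuts of the same feature and $x\in U_t\cap U_{t'}$. Since $|x_t-x_{t'}|\ge a_{t'}$,
\[
|x-x_t|\ge\tfrac34a_{t'}\ge3|x-x_{t'}| .
\]
So the distances from $x$ to the centres of the windows containing it grow at least threefold at each step back in time. For $x\in U_{t'}$ this gives $\sum_{t<t':\,x\in U_t}|x-x_t|^{-1}\le2/a_{t'}$, whose integral over $U_{t'}$ is $1$. The missing integrals thus total at most $|T|$, and \eqref{eq:optimal} follows.

\step3 Put $u_t=a_t/|H_t|$, so that $|A_t|/(1+\rho_ta_t)\le1/(u_t+1/n)$. Condition on the unlisted columns and on the forced path up to $A_t$. The values of feature $j(t)$ on $A_t$ are then i.i.d.\ uniform on $H_t$. Thus $u_t$ is uniform on $[0,1/2]$ and independent of their ranking, which determines $G^*(A_t)\ge G_t$. By Lemma~\ref{lem:max}, the conditional mean of $e^{0.9G_t}/(u_t+1/n)$ is at most $\ell^C$. Insert \eqref{eq:optimal} in \eqref{eq:forced} and apply this bound successively, starting from the last cut. This proves \eqref{eq:scheme}.
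\end{proof}

\subsection{Tiny splits and small nodes}

\begin{lemma}\label{lem:rare}
Whp, for every $r$, the main path of $r$ has at most $\ell^{1.6}$ tiny splits, and at most $C\ell^2/\log\ell$ nodes of depth at most $D$ contain $r$ and are not large.
\end{lemma}

\begin{proof}
\step1 Fix $r$ and the offered sets, and discover the main path by questions. At a node $A$, list the pairs $(z,j)$ in which $z\ge g_-$ is a possible gain and $j$ is offered. Order them by decreasing $z$ and then increasing $j$. Ask in turn whether column $j$ has $G^*(A)\ge z$. At the first positive answer, reveal the best split of that column and pass to the child containing $r$. Stop if all answers are negative, or if the main path ends. By Lemma~\ref{lem:uniform}(b), whp this finds the whole main path of every $r$.

Each question concerns one column, so the columns remain conditionally independent. A column $j$ with only negative answers has law $\mu(\,\cdot\mid W_j^c)$, where $W_j$ is the union of the events asked about it. By Lemma~\ref{lem:max}, $\mu(W_j)\le1/2$.

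Let $N^{\rm tiny}$ count the columns whose first positive answer gives a tiny split. Let $\Lambda^{\rm tiny}$ be the sum, over all questions, of the conditional probability of such an answer. Define $N^{\rm cen}$ and $\Lambda^{\rm cen}$ likewise. Freeze $W_j$ just after the first positive answer of $j$, or at the end if there is none. It has the form considered in Lemma~\ref{lem:tiny}, and summing over the questions gives
\[
\Lambda^{\rm tiny}\le2\sum_j\mu(W_j^{\rm tiny}),\qquad\Lambda^{\rm cen}\ge\sum_j\mu(W_j^{\rm cen}).
\]
At most $MD$ columns are involved, so $\Lambda^{\rm tiny}\le2\ell^{0.55}\Lambda^{\rm cen}+1$.

For either type, $e^{N-2\Lambda}$ and $e^{\Lambda/2-N}$ are supermartingales along the questions. So with probability at least $1-2n^{-2}$ we have $N^{\rm tiny}\le2\Lambda^{\rm tiny}+2\ell$ and $\Lambda^{\rm cen}\le2N^{\rm cen}+4\ell$. Each central split reduces the size by a fixed factor, so $N^{\rm cen}\le C\ell$. Hence $N^{\rm tiny}\le C\ell^{1.55}$. A union bound over $r$, and Lemma~\ref{lem:heavy} for the repeats, give the first claim.

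\step2 If a node is not large, a non-tiny split multiplies its size by at most $1-1/\ell$. So the main path has at most $2\ell^{1.6}$ nodes that are not large. Suppose that it is followed by an inadmissible node $A$, and let $A'$ be its last large node. By Lemma~\ref{lem:heavy}, the splits from $A'$ down to $A$ have total gain at most $Cg\ell^{1.6}$.

By \eqref{eq:G} and Pinsker's inequality, a split of gain $G$ from size $m$ to size $k$ changes the label frequency by at most $\{G(1/k-1/m)/2\}^{1/2}$. Cauchy--Schwarz gives $|p_A-p_{A'}|^2\le Cg\ell^{1.6}/|A|$. If $A$ is not balanced, this forces $|A|\le Cg\ell^{1.6}$. In all cases, therefore, $\Ent(A)\le|A|<n_0$.

Below $A$, each split lowers the entropy of the current node by at least its gain. By Lemma~\ref{lem:uniform}(b), at most $2n_0/g=2\ell^2/\log\ell$ splits occur while $V\ge\ell^{3/2}$. Once $V<\ell^{3/2}$, the minority label has at most $2\ell^{3/2}$ points and the entropy is $O(\ell^{3/2}\log\ell)$. Each further split gains at least $\log2$, which proves the second claim.
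\end{proof}

\subsection{Regular splits}

An \emph{exploration} examines nodes one at a time, each after its parent. Examining a node reveals its offered set, its winning feature and its two children. The next node $A$ is chosen using only the resulting transcript $\mathcal H$ and independent randomness. The transcript is \emph{good} if it has at most $\ell^4$ splits, all of gain at least $g_-$, and if $A$ and all examined nodes are large and balanced.

The split of $A$ is \emph{regular} if it is not tiny, has gain at least $g_-$, and uses a feature that has not won in $\mathcal H$. Let $\sigma_A$ be its position, and put
\[
\nu_A(J)=\P(\text{regular},\ \sigma_A\in J\mid\mathcal H),\qquad\alpha_A=\nu_A(\mathbb R).
\]

\begin{proposition}\label{prop:rule}
Fix $h>0$. Uniformly over good transcripts and intervals $J\subset(-R_A,R_A)$ of length $h$,
\begin{equation}\label{eq:rule}
\nu_A(J)=(1+o(1))\frac{\alpha_Ah}{2R_A}+O(\ell^{-20}).
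\end{equation}
For every fixed piecewise continuous $\phi$ with $|\phi(s)|\le Ce^{-|s|/2}$,
\begin{equation}\label{eq:integral}
\int\phi\dif\nu_A=\frac{\alpha_A}{R_A}\Bigl(\frac12\int_{\mathbb R}\phi(s)\dif s+o(1)\Bigr)+O(\ell^{-19}).
\end{equation}
\end{proposition}

\begin{proof}
Condition also on the set offered at $A$. A transcript prescribes the best split of each winner and bounds the best gain of each loser. It is thus a product event across columns, and the columns are conditionally independent. Gains take finitely many values, so ties can be absorbed by slightly raising levels. A column that has not won therefore has law $\mu$ conditioned on $G^*(A_i)<z_i$ at the nodes $A_i$ where it was offered, for some $z_i\ge g_-$. This condition has probability at least $1/2$. Each $A_i$ is an ancestor of $A$ or is disjoint from $A$.

Suppose this column is offered at $A$. Given the other columns, it wins with gain at least $g_-$ exactly when $G^*(A)\ge z$, for some $z\ge g_-$. Apply Lemma~\ref{lem:shift}, average over the other columns, and sum over the at most $M$ candidates. For fixed $\eta$ we obtain
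\[
\nu_A(J)\le\nu_A(J')+2\ell^{-20}\qquad\text{whenever }|J'|=|J|+6\eta .
\]
Pack $(-R_A,R_A)$ with intervals of length $h+6\eta$ for the upper bound in \eqref{eq:rule}, and cover it by intervals of length $h-6\eta$ for the lower bound. Since $R_A\to\infty$ and $\eta$ is arbitrary, \eqref{eq:rule} follows. Riemann sums give \eqref{eq:integral}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Unless stated otherwise, regularity refers to the exploration along the ancestral path. Whp, every non-regular split of a large node of depth less than $D$ is tiny or a repeat. Define the clock
\[
\tau(A)=\sum_{A'}\frac1{R_{A'}},
\]
where $A'$ ranges over the regularly split large proper ancestors of $A$. With $s=s(x)$, put $\phi_\theta(s)=1-x^\theta-(1-x)^\theta$. For $\theta>1$,
\begin{equation}\label{eq:kappa}
\frac12\int_{\mathbb R}\phi_\theta(s)\dif s=\int_0^1\frac{1-x^{\theta-1}}{1-x}\dif x=\kappa(\theta).
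\end{equation}
Note that $v_*\ge\kappa(2)/2=1/2$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $v\in(1/3,v_*)$, whp $L_n^*\le(1+o(1))\ell^2/(2v)$.
\end{proposition}

\begin{proof}
Let $\theta$ attain the maximum in \eqref{eq:constants}. Let $\Phi_t$ be the sum of $(|A|/n)^\theta e^{\theta v\tau(A)}$ over the nodes of depth $t$ with a good ancestral transcript. Passing from $A$ to its children multiplies its contribution by at most $e^{\theta v/R_A}-\phi_\theta(\sigma_A)$ if the split is regular, and by at most $1$ otherwise. By \eqref{eq:integral} and \eqref{eq:kappa}, this factor has conditional mean at most
\[
1+\frac{\alpha_A}{R_A}\bigl(\theta v-\kappa(\theta)+o(1)\bigr)+O(\ell^{-19})\le1+O(\ell^{-19}).
\]
So $\E\Phi_t\le2$, and whp $\Phi_t\le\ell^3$, for all $t\le D$. Whp every large node of depth at most $D$ has a good ancestral transcript, and then
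\begin{equation}\label{eq:envelope}
R_A\le\log|A|-\log K\le\ell-v(\tau(A)+1).
\end{equation}
A regular split of $A$ advances the clock by $1/R_A\le1$. By \eqref{eq:envelope}, the integral of $(\ell-vt)_+$ over this clock interval is at least $1$. So the first $D$ splits of any path include at most
\[
\int_0^\infty(\ell-vt)_+\dif t=\frac{\ell^2}{2v}
\]
regular ones. By Lemmas~\ref{lem:heavy} and~\ref{lem:rare}, they include $o(\ell^2)$ others. The total is less than $D$, so no path reaches depth $D$, and the bound follows.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every $v>v_*$ and $\varepsilon\in(0,1/4)$, whp $L_n^*\ge(1-4\varepsilon)^2\ell^2/(2v)$.
\end{proposition}

\begin{proof}
The \emph{loss} of a step from $A$ to a child $A'$ is $\log(|A|/|A'|)$. Fix a large $b$, and call a split \emph{major} if it is regular and $|\sigma|\le b$.

\step1 We bound the losses at the other splits. Let $\Delta(A)$ be the sum of $e^{b-|\sigma|}$ over the regular splits above $A$ with $|\sigma|>b$. Repeat the argument for $\Phi_t$ with the weights $(|A|/n)e^{\Delta(A)-3\tau(A)}$. A regular split multiplies the total weight by at most $e^{-3/R_A}+\phi(\sigma_A)$, where $\phi(s)=2e^{b-|s|}\mathbf 1_{\{|s|>b\}}$ and $\frac12\int\phi=2$. So whp $\Delta(A)\le3\tau(A)+2\ell\le11\ell$ for all large nodes, using \eqref{eq:envelope}.

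A step to the larger child loses at most $e^{-|\sigma|}$. This is at most $2/\ell$ at a tiny split and at most $1$ at a repeat. Choose $b$ with $11e^{-b}<\varepsilon$. By Lemmas~\ref{lem:heavy} and~\ref{lem:rare}, whp the following holds.
\begin{itemize}
\item[$(*)$] A path of large nodes that takes the larger child at every non-major split loses at most $\varepsilon\ell$ in total at these splits.
\end{itemize}

\step2 Consider a branching random walk in which each particle has two children, with displacements $vE+\log x$ and $vE+\log(1-x)$. Here $E$ is exponential with rate $b$, and $s(x)$ is independent of $E$ and uniform on $[-b,b]$. Let $\mathcal M_q$ be the maximum in generation $q$. The Laplace transform of the offspring displacements is
\[
m(\theta)=\frac{b-\frac12\int_{-b}^b\phi_\theta(s)\dif s}{b-\theta v},\qquad0\le\theta<b/v,
\]
and it is infinite for $\theta\ge b/v$. We have $m(\theta)>1$ throughout, because $\phi_\theta\le0$ for $\theta\le1$ and $\kappa(\theta)<\theta v$ for $\theta>1$. Also $m(0)=2$, and $m(\theta)\to\infty$ as $\theta\uparrow b/v$. The Hammersley--Kingman--Biggins theorem \cite[Theorem~1.3]{Shi} gives
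\[
\mathcal M_q/q\to\inf_{\theta>0}\theta^{-1}\log m(\theta)>0\qquad\text{almost surely}.
\]
Since $\mathcal M_q\ge-q(b+1)$, Fatou's lemma lets us fix $q$ and $B$ with $\E[\mathcal M_q\wedge B]>0$.

\step3 We explore the tree in stages, starting at the root. For now, regularity refers to this exploration. Within a stage, follow the larger child at each non-major split and both children at each major split, until every branch has had $q$ major splits. The stage consists of $2^q-1$ segments, each ending with a major split, and we explore them one after another. The \emph{score} of a branch is $v$ times its clock increment minus its losses at major splits. The next stage starts at the end of the branch with the highest score. We finish when that node has fewer than $n^{2\varepsilon}$ points, which takes at most $C\ell$ stages.

We abort if the transcript ceases to be good, or if a regular split occurs while $\alpha_A<\ell^{-10}$. The second event has probability $O(\ell^{-6})$.

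Whp no feature wins at two disjoint examined nodes. To see this, suppose that $j$ first wins at step $t$, at a node $A'$, and first wins outside $A'$ at step $t'$, at a node $A''$. Consider the modified exploration in which $j$ may compete only at the node of step $t$ and its descendants. It reaches the same nodes $A'$ and $A''$. In the modified exploration, $A'$ and its offered set are independent of column $j$, and $A''$ depends on that column only through its restriction to $A'$. By Lemma~\ref{lem:max}, the probability that $j$ is offered at $A'$, that the two nodes are disjoint, and that column $j$ has a peak in both is at most $(M/d)(\ell^C/M)^2$. The sum over $j,t,t'$ tends to zero.

So whp the two notions of regularity agree. Then $(*)$ shows inductively that all nodes reached have at least $n^{\varepsilon}e^{-q(b+1)}$ points, and hence are large. By Proposition~\ref{prop:upper}, only $O(\ell^3)$ nodes are examined. Thus whp we do not abort.

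\step4 After finishing or aborting, continue with fictitious regular splits having $R=\ell$ and independent uniform positions in $(-\ell,\ell)$. By \eqref{eq:rule}, given the past and $R$, each regular split falls in a fixed interval $J\subset[-b,b]$ with probability $(1+o(1))|J|/(2R)$. It advances the clock by $1/R=o(1)$. Hence the clock increment and final position of a segment converge in conditional law to $(E,s(x))$, uniformly in the past.

It follows that the best score $S_k$ of stage $k$ converges in conditional law to $\mathcal M_q$, again uniformly. For large $n$, the bounded variables $S_k\wedge B$ therefore have nonnegative conditional means. By Azuma's inequality, whp $S_1+\dots+S_k\ge-\ell^{2/3}$ for all $k\le C\ell$.

Together with $(*)$, this shows that every node on the selected path satisfies
\[
\log|A|\ge R_A\ge(1-2\varepsilon)\ell-v\tau(A).
\]
At its last node, $v\tau\ge(1-4\varepsilon)\ell$. Counting regular splits by their clock intervals as before, the path has at least
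\[
\int_0^\infty\bigl((1-4\varepsilon)\ell-vt\bigr)_+\dif t=\frac{(1-4\varepsilon)^2\ell^2}{2v}
\]
of them.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fit}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give the limit of the height.

Let $r$ be an independent uniform point. Its path is the exploration that chooses each child with probability proportional to its size. At a split with proportions $x$ and $1-x$, the mean loss is $h(x)=-x\log x-(1-x)\log(1-x)$, and
\[
\frac12\int_0^1\frac{h(x)}{x(1-x)}\dif x=\int_0^1\frac{-\log x}{1-x}\dif x=\frac{\pi^2}6 .
\]
Run the exploration while the transcript is good, the depth is less than $D$, and $\tau\le3\ell$. By \eqref{eq:envelope} and Proposition~\ref{prop:upper}, whp it ends at the first node that is not large. Moreover, $\E\sum_A\alpha_A/R_A\le3\ell+1$, where the sum is over the examined nodes.

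Consider the running sum of $(\text{loss}-\pi^2/(6R_A))$ over the regular splits. By \eqref{eq:integral}, its increments have conditional mean $o(\alpha_A/R_A)$ and conditional second moment $O(\alpha_A/R_A)$, up to errors $O(\ell^{-19})$. By Doob's inequality, its maximal absolute value is $o(\ell)$ in probability. Given the tree, the mean loss is $O(\ell^{-1}\log\ell)$ at a tiny split and at most $\log2$ at a repeat. By Lemmas~\ref{lem:heavy} and~\ref{lem:rare}, these losses also total $o(\ell)$ in probability. Hence
\[
\log|A|=\ell-\frac{\pi^2}6\tau(A)+o_{\P}(\ell)
\]
uniformly along the path, up to and including its first node that is not large. At that node $\log|A|=o(\ell)$. Since $R_A=\log|A|+o(\ell)$, the number of regular splits is
\[
\int_0^{6\ell/\pi^2}\Bigl(\ell-\frac{\pi^2}6t\Bigr)\dif t+o_{\P}(\ell^2)=\frac3{\pi^2}\ell^2+o_{\P}(\ell^2).
\]
Whp the other splits number $o(\ell^2)$. So $L_n(r)/\ell^2\to3/\pi^2$ in probability. As $L_n^*\le D$ whp, the second limit of the theorem follows.

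If $c<3/\pi^2$, we have shown that whp all but $o(n)$ points lie in large nodes at depth $\lfloor c\ell^2\rfloor$. These nodes have $p_A=p+o(1)$, so the training error tends to $\min(p,1-p)$. If $c>3/\pi^2$, all but $o(n)$ points have reached a pure leaf. Finally, the error is zero exactly when $L_n^*\le\lfloor c\ell^2\rfloor$.
\end{proof}

\section{The Gini criterion}

\begin{proof}[Proof of Theorem~\ref{thm:gini}]
At a node $A$ of size $m$, the Gini rule maximizes
\[
\chi(A,B)=\frac{m}{2p(1-p)k(m-k)}\Bigl(\sum_{i\in B}(Y_i-p_A)\Bigr)^2,\qquad k=|B|.
\]
Since $p\ne1/2$, Taylor's formula gives $(1/2-p)^2/(2p(1-p))=\rho\kl(1/2,p)$ for some $\rho>1$. Fix $\delta\in(0,1)$ with $\rho(1-\delta)>1+2\delta$, and an even integer $k_0\sim(1-\delta)g/\kl(1/2,p)$. Let $T=\lceil d^\varepsilon\rceil$, with $\varepsilon>0$ so small that $T^{20}\le\min(n,d^\delta)$. Whp the following three statements hold.

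(i) There are $T^5$ features whose sets of $k_0$ lowest points are pairwise disjoint and have label frequency $1/2$. Indeed, each feature has this frequency with probability $d^{-1+\delta-o(1)}$, independently. Given this, two such sets meet with probability $O(k_0^2/n)$.

(ii) For any two distinct features and any $k$, the $k$ lowest points of the first include at most $C(kT^4/n+\ell)$ of the $T^4$ lowest and $T^4$ highest points of the second. The same holds for the $k$ highest points. This follows from the Chernoff bound and a union bound.

(iii) Let $A^\circ$ be obtained from $[n]$ by deleting at most $T^4$ points from each end of the ordering of a feature $j$. Then every split of $A^\circ$ by $j$ with both parts of size at least $T^3$ has $\chi\le(1+\delta)g$. Indeed, given $A^\circ$, its order under $j$ is that of an independent column. For a typical column, \eqref{eq:GZ} gives $\chi=(1+o(1))G$ for these splits. By Lemma~\ref{lem:max}, the total failure probability is at most $dT^8\ell^Cd^{-1-\delta/2}=o(1)$.

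Follow the larger child from the root. Suppose that each of the first $t<T$ splits has removed fewer than $T^3$ points. The current node $A$ then misses fewer than $T^4$ points. One of the sets in (i) is intact, and it provides a split with $\chi\ge(1+2\delta)g$.

Now consider a split of $A$ by a feature $j$ whose smaller part has size $k\ge T^3$. Let $A^\circ\supset A$ be the set of points satisfying the constraints imposed so far on $j$ alone. Split $A^\circ$ at the same threshold. Every point of $A^\circ\setminus A$ is among the $T^4$ lowest or highest points of one of at most $T$ other features. By (ii), the smaller part gains at most
\[
CT\bigl((k+T^4)T^4/n+\ell\bigr)=o(\sqrt k)
\]
points. Also $k|p_A-p_{A^\circ}|\le CkT^4/n=o(\sqrt k)$. By (iii), the split of $A$ has $\chi\le(1+\delta+o(1))g$, so it is not chosen.

Thus the next split also removes fewer than $T^3$ points. By induction, at least $n-T^4$ points reach depth $T$.
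\end{proof}

\end{document}
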